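\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amscd}
\usepackage[T1]{fontenc}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_m}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Ws}{\mathscr{W}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\Zs}{\mathscr{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Mt}{\widetilde{\mathcal{M}}}
\newcommand{\Moz}{\Mt_{0,2}}
\newcommand{\clutch}{\mathfrak{c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

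\begin{document}

\title[The homology of the stack of zollstocks]
{A Short Computation of the Homology of the Stack of Zollstocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kausz extended the operad of stable curves of genus zero by a term in
arity one, the Artin stack $\BGm\times\Ws$ of chains of projective lines,
and determined its Chow groups with their two products. We give a short
proof of his results, with integer coefficients. By excision, certain
boundary classes generate the Chow ring of $\Ws$. On an \'etale chart
they become the monomial quasi-symmetric polynomials, which are linearly
independent. This computes the ring. The same generation argument and a
count show that the clutching product is free.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The moduli spaces $\Mb_{0,n+1}$ form a cyclic operad which has no term
for $n=1$, since no two-pointed curve of genus zero is stable. In
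\cite{Kausz} I.~Kausz supplied such a term. He introduced a smooth Artin
stack $\Ws$, exhausted by open substacks $\Ws_d$ of finite type, and made
$$
\Moz=\BGm\times\Ws
\qquad\text{and}\qquad
\Mt_{0,n+1}=\Mb_{0,n+1}\times\Ws^{n+1}\quad(n\geq2)
$$
into a cyclic operad. The stack $\Moz$ parametrises two-pointed chains of
projective lines, called \emph{zollstocks}. Clutching them defines a
product $\odot$ on its homology.

The main result of \cite{Kausz} is the computation of this homology, and
it has two parts. The first (Theorems 5.3 and 5.10 there) concerns the
intersection product. Pull-back along an \'etale chart
$[\A^1/\Gm]^d\to\Ws_d$ is injective, and its image is the ring $R_d$ of
quasi-symmetric polynomials in $d$ variables. In the limit one obtains an
explicit ring $R$ with
$$
A^*(\Ws)\cong R\qquad\text{and}\qquad A^*(\Moz)\cong R[t_0].
$$
The second part (Theorem 8.6 there) says that the products
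$$
t_0^{a_1}\odot\dots\odot t_0^{a_n}\qquad(n\geq1,\ a_i\geq0)
$$
form a basis of $R[t_0]$.

We deduce both parts from one use of excision (Lemma \ref{generate}),
which produces generators. For the first part we pull these generators
back to the chart and find that they go to a basis of $R_d$. A
homomorphism which sends a generating family to a basis is an
isomorphism, so neither the kernel nor the image needs a separate study.
For the second part it is then enough to count the generators.

The earlier proofs are as follows. Kausz compares the excision sequences
of $\Ws_d$ and of its chart. He proves injectivity by an inductive
diagram chase, and finds the image in a second induction, by gluing
functions on a union of coordinate hyperplanes. For the second part he
derives a formula for $\odot$ and follows leading terms through an
involution of $R[t_0]$. Oesinghaus \cite[\S4.1]{Oes} computed the same
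ring over $\Z$, for the stack of expanded pairs of \cite{ACFW}. He
compares the same two sequences, using the five lemma and a fibre product
lemma of Vezzosi and Vistoli. For general results identifying Chow rings
of Artin fans with piecewise polynomials we refer to \cite{MPS}.

The closest work is that of Bae and Schmitt. In \cite{BS1} they found the
boundary classes which correspond, under the isomorphism of Oesinghaus,
to the monomial quasi-symmetric functions. These are our classes $m_a$,
and the idea of using them is theirs. In \cite{BS2} they prove by
excision that boundary classes generate the rational Chow groups of the
stacks of prestable curves of genus zero, and they determine all
relations by means of higher Chow groups. This gives another proof of the
theorem of Oesinghaus. Our observation is that one Cartesian square
(Lemma \ref{square}) yields both generation and independence. Thus the
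comparison of exact sequences, the gluing and fibre product lemmas, the
higher Chow groups, the formula for $\odot$ and the involution can all be
dropped.

No result of the papers just discussed is assumed. In \S\ref{sec W} we
construct $\Ws$ and its charts, and in \S\ref{sec gen} we list what we
need from Kresch's intersection theory. The first part is proved in
\S\ref{sec ring}. In \S\ref{sec zoll} we identify $\Moz$ with the stack
of zollstocks, using the standard local structure of nodal curves. The
second part is proved in \S\ref{sec hom}. For completeness we check the
operad axioms in \S\ref{sec operad}. We do not consider the conjectures
of \cite{Kausz} on gravitational correlators.

We work over $\C$, and with integer coefficients. The statements of
\cite{Kausz} follow by tensoring with $\Q$.

\section{The stack $\Ws$ and its charts}
\label{sec W}

A \emph{letter} on a scheme $S$ is a pair $\ell=(L,\lambda)$ of a line
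bundle and a section. The stack of letters is $\As:=[\A^1/\Gm]$. We call
a letter \emph{blank} if its section vanishes nowhere. A blank letter is
uniquely isomorphic to $(\Oo,1)$. A \emph{word} is a finite, possibly
empty, sequence of letters.

An isomorphism between words $\xi=\ell_1\dots\ell_m$ and
$\eta=\ell'_1\dots\ell'_n$ is given Zariski-locally by deleting blank
letters and identifying the remaining ones in order. More precisely, its
germ at $s\in S$ consists of
\begin{itemize}
\item an increasing bijection $\mu_s$ from the positions of the letters
of $\xi$ vanishing at $s$ to those of the letters of $\eta$ vanishing at
$s$, and
\item germs of isomorphisms $\ell_i\to\ell'_{\mu_s(i)}$.
\end{itemize}
The germs at nearby points arise by omitting the letters which do not
vanish there.

\begin{definition}[cf.\ {\cite[\S3]{Kausz}}]
Let $\Ws$ be the stack associated to the fibred category of words. Let
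$\Ws_d$ be the open substack where at most $d$ letters vanish at each
point, and let
$$
\pi_d:\As^d\to\Ws_d,\qquad(\ell_1,\dots,\ell_d)\mapsto\ell_1\dots\ell_d .
$$
\end{definition}

Thus $\Ws_0$ is a point and $\Ws_{-1}$ is empty. Concatenation respects
isomorphisms of words, so it is defined for objects of $\Ws$.

\begin{proposition}
\label{chart}
The stack $\Ws_d$ is algebraic, smooth, of finite type and of dimension
zero. The morphism $\pi_d$ is representable, \'etale and surjective.
\end{proposition}

\begin{proof}
Let $F$ be the fibre product of $\As^m$ and $\As^n$ over the category of
words. Its objects are triples $(\xi,\eta,\varphi:\xi\to\eta)$. Fix an
increasing bijection $\mu:I\to J$ between subsets $I\subset[1,m]$ and
$J\subset[1,n]$. The condition that $\mu_s$ be a restriction of $\mu$ is
open in $s$. It defines an open part $F_\mu\subset F$, and these finitely
many parts cover $F$.

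On $F_\mu$ the letters outside $I$ and $J$ are blank, and $\varphi$
amounts to isomorphisms $\ell_i\to\ell'_{\mu(i)}$ for all $i\in I$.
(Where $\ell_i$ does not vanish, neither does $\ell'_{\mu(i)}$, and we
take the unique isomorphism.) Hence $F_\mu\cong\As^I$, and the
projections to $\As^m$ and $\As^n$ are the open immersions which fill in
blanks.

It follows that the sheaf of isomorphisms between two words is a scheme
of finite presentation over the base. In particular it does not change on
passing to $\Ws$. It is separated, because the automorphisms of a word
act letter by letter and so form a closed subgroup of a torus. It also
follows that $F\to\As^m$ is representable and \'etale. Since every object
of $\Ws_d$ lifts locally to $\As^d$, the morphism $\pi_d$ is
representable, \'etale and surjective. The other assertions are inherited
from $\As^d$.
\end{proof}

\section{Generators for homology groups}
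\label{sec gen}

We write $A_*$ for Kresch's Chow groups of algebraic stacks of finite
type. We use the following properties, cf.\
\cite[Theorem 2.1.12, \S2.2, \S3.2]{Kresch}.
\begin{itemize}
\item There are flat pull-backs, push-forwards along finite representable
morphisms, Chern classes and external products, with the usual
compatibilities. In particular base change and the projection formula
hold. (Finite morphisms are projective in the sense of \cite{Kresch}.)
\item For a closed substack $Y\subset X$ the excision sequence
$A_*(Y)\to A_*(X)\to A_*(X\setminus Y)\to0$ is exact.
\item If $X$ is smooth and stratified by quotient stacks, then $A^*(X)$,
graded by codimension, is a ring. Flat pull-backs between such stacks are
ring homomorphisms.
\item For every $X$ we have
$$
A_*(X\times\As^d)\cong A_*(X\times\BGm^d)\cong A_*(X)[t_1,\dots,t_d],
$$
where $t_i$ is the Chern class of the $i$-th line bundle. This comes from
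homotopy invariance and the projective bundle formula, on approximating
$\BGm$ by projective spaces.
\end{itemize}
For a stack locally of finite type, $A_k$ is the inverse limit over the
open substacks of finite type. We denote a class and its restrictions to
open substacks by the same symbol.

\begin{lemma}
\label{generate}
Let $\emptyset=\Xs_{-1}\subset\Xs_0\subset\Xs_1\subset\dots$ be open
substacks of finite type of a stack $\Xs$. For each $r\geq0$ let
$p_r:\Ys_r\to\Xs$ be a finite morphism and $G_r\subset A_*(\Ys_r)$ a set
of classes such that
\begin{enumerate}
\item $p_r^{-1}(\Xs_r)\to\Xs_r$ is a closed immersion with complement
$\Xs_{r-1}$,
\item $G_r$ generates $A_*(p_r^{-1}(\Xs_r))$.
\end{enumerate}
Then the classes $p_{r*}g$ with $r\leq d$ and $g\in G_r$ generate
$A_*(\Xs_d)$.
\end{lemma}

\begin{proof}
Take a class on $\Xs_d$. By induction we may subtract a combination of
the classes with $r<d$ so that it vanishes on $\Xs_{d-1}$. By excision it
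is then pushed forward from $p_d^{-1}(\Xs_d)$, and (2) applies.
\end{proof}

\section{The intersection ring of $\Ws$}
\label{sec ring}

A \emph{composition} of length $r\geq0$ is a sequence $a=(a_1,\dots,a_r)$
of positive integers.

\begin{definition}
Let $R_d\subset\Z[t_1,\dots,t_d]$ be the group spanned by the polynomials
$$
M_a:=\sum_{1\leq i_1<\dots<i_r\leq d}t_{i_1}^{a_1}\cdots t_{i_r}^{a_r},
$$
where $a$ runs through the compositions of length $r\leq d$.
\end{definition}

These polynomials are non-zero, and no two of them have a monomial in
common. So they form a basis of $R_d$.

\begin{theorem}
\label{main}
The ring homomorphism
$$
\pi_d^*:A^*(\Ws_d)\to A^*(\As^d)=\Z[t_1,\dots,t_d]
$$
is injective with image $R_d$. Restriction from $\Ws_d$ to $\Ws_{d-1}$
corresponds to setting $t_d=0$.
\end{theorem}

For the proof we put $\Ys_r:=\Ws^{r+1}\times\BGm^r$ and define
$\nu_r:\Ys_r\to\Ws$ by
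$$
(\xi_0,\dots,\xi_r;N_1,\dots,N_r)\mapsto
\xi_0\,(N_1,0)\,\xi_1\,\cdots\,(N_r,0)\,\xi_r .
$$
For $I\subset[1,d]$ let $D_I\subset\As^d$ be the closed substack where
the sections $\lambda_i$, $i\in I$, are zero. Its class is
$\prod_{i\in I}t_i$.

\begin{lemma}
\label{square}
There is a Cartesian diagram
$$
\begin{CD}
\coprod_{|I|=r}D_I @>>> \Ys_r\\
@VVV @VV{\nu_r}V\\
\As^d @>{\pi_d}>> \Ws
\end{CD}
$$
and for $I=\{i_1<\dots<i_r\}$ the bundle $N_k$ pulls back to $L_{i_k}$ on
$D_I$.
\end{lemma}

\begin{proof}
Consider an isomorphism from $\xi_0(N_1,0)\xi_1\cdots(N_r,0)\xi_r$ to a
word $\ell_1\dots\ell_d$. The letter $(N_k,0)$ vanishes everywhere, so at
each point it is matched with some $\ell_{i_k}$. The positions
$i_1<\dots<i_r$ are locally constant. Where they are constant, the
isomorphism consists of isomorphisms $(N_k,0)\to\ell_{i_k}$, and of
isomorphisms from $\xi_0,\dots,\xi_r$ to the $r+1$ subwords separated by
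these positions. So the $N_k$ and $\xi_k$ are determined up to unique
isomorphism by $(\ell_1,\dots,\ell_d)$, and the only condition is
$\lambda_{i_1}=\dots=\lambda_{i_r}=0$.
\end{proof}

Since the $\pi_d$ form an \'etale cover, $\nu_r$ is finite. The preimage
of $\Ws_r$ is the locus $\BGm^r$ where all the $\xi_k$ are empty. The
case $d=r$ of the lemma shows that $\BGm^r\to\Ws_r$ is a closed immersion
with complement $\Ws_{r-1}$. In particular $\Ws_d$ is stratified by
quotient stacks, and $A^*(\Ws_d)$ is a ring.

\begin{proof}[Proof of Theorem \ref{main}]
For a composition $a$ of length $r$ put
$$
m_a:=\nu_{r*}\bigl(c_1(N_1)^{a_1-1}\cdots c_1(N_r)^{a_r-1}\bigr)
\in A^*(\Ws).
$$
The monomials in the $c_1(N_k)$ generate $A^*(\BGm^r)$. So by Lemma
\ref{generate} the $m_a$ with $r\leq d$ generate $A^*(\Ws_d)$. By Lemma
\ref{square},
$$
\pi_d^*m_a=\sum_{I=\{i_1<\dots<i_r\}}
t_{i_1}^{a_1-1}\cdots t_{i_r}^{a_r-1}\cdot[D_I]=M_a .
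$$
Thus $\pi_d^*$ sends a generating family to a basis of $R_d$, and is an
isomorphism onto $R_d$. The same formula gives the last assertion,
because setting $t_d=0$ in $M_a$ leaves the corresponding sum in $d-1$
variables.
\end{proof}

We now pass to the limit. Let $\Ic_n:=t_1\cdots t_n\,\Z[t_1,\dots,t_n]$
and $R:=\bigoplus_{n\geq0}\Ic_n$. For a strictly increasing map
$\alpha:[1,p]\to[1,n]$ write $\alpha_*$ for the substitution
$t_i\mapsto t_{\alpha(i)}$. The product of $f=(f_p)$ and $g=(g_q)$ in $R$
is defined by
$$
(f\cdot g)_n:=\sum_{\alpha,\beta}(\alpha_*f_p)(\beta_*g_q),
$$
where the sum is over the pairs of strictly increasing maps
$\alpha:[1,p]\to[1,n]$, $\beta:[1,q]\to[1,n]$ whose images cover $[1,n]$.

\begin{theorem}
\label{limit}
The assignment $m_a\mapsto t_1^{a_1}\cdots t_r^{a_r}\in\Ic_r$ defines an
isomorphism of graded rings $A^*(\Ws)\to R$.
\end{theorem}

\begin{proof}
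For $d\geq k$ the $m_a$ with $a_1+\dots+a_r=k$ form a basis of
$A^k(\Ws_d)$, hence of $A^k(\Ws)$. So we have an isomorphism of graded
groups. If $x$ corresponds to $(f_p)$, then
$\pi_n^*x=\sum_{p,\alpha}\alpha_*f_p$. Therefore $f_n$ is the part of
$\pi_n^*x$ made up of the monomials which involve all $n$ variables.
Taking this part of $\pi_n^*x\cdot\pi_n^*y$ gives the stated product.
\end{proof}

\begin{corollary}
\label{kunneth}
Let $X$ be smooth, of pure dimension and stratified by quotient stacks.
Then external products give isomorphisms of graded rings
$$
A^*(X)\otimes R_d\cong A^*(X\times\Ws_d),\qquad
A^*(X)\otimes R\cong A^*(X\times\Ws).
$$
In particular $A^*(\Moz)\cong R[t_0]$, where $\Moz:=\BGm\times\Ws$ and
$t_0$ is the Chern class of the universal line bundle on $\BGm$.
\end{corollary}

\begin{proof}
Let $X$ be of finite type. By Lemma \ref{generate}, applied to
$\mathrm{id}_X\times\nu_r$, every class on $X\times\Ws_d$ has the form
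$\sum_ax_a\times m_a$, with $a$ of length at most $d$. Its pull-back to
$X\times\As^d$ is $\sum_ax_aM_a$, which determines the $x_a$. This is the
first isomorphism for such $X$. The rest follows by taking limits, since
$R$ is free of finite rank in each degree.
\end{proof}

\section{Zollstocks and the stack $\Moz$}
\label{sec zoll}

A \emph{zollstock} is a chain of projective lines with two distinct
smooth marked points $x_1,x_2$, lying on the first and on the last
component. Zollstocks form an open substack $\Zs$ of the smooth algebraic
stack of two-pointed prestable curves of genus zero. Let $\Zs_n$ be the
open part where there are at most $n$ components. Let $T$ be the line
bundle on $\Zs$ of tangent lines at $x_1$. Clutching $n$ zollstocks in a
row defines $\clutch_n:\Zs^n\to\Zs$.

We recall the standard local structure of nodal curves, cf.\
\cite[\S1]{DM} and \cite[Ch.~XI \S3, Ch.~XII \S10]{ACG}. Let $U\to\Zs$ be
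a smooth morphism from a scheme, and let the curve at $u\in U$ have $r$
nodes. After replacing $U$ by an \'etale neighbourhood of $u$, the
following holds.
\begin{enumerate}
\item[(a)] The singular locus of the family is a disjoint union of $r$
pieces, one for each node. They map isomorphically onto smooth divisors
$E_1,\dots,E_r\subset U$ which cross transversally.
\item[(b)] The fibre of $\Oo(E_i)$ at $u$ is canonically the tensor
product of the tangent lines to the two branches at the $i$-th node.
\item[(c)] The base change of $\clutch_n$ to $U$ is the disjoint union of
the intersections $E_{i_1}\cap\dots\cap E_{i_{n-1}}$ with
$i_1<\dots<i_{n-1}$. Indeed, a lift to $\Zs^n$ is a choice of $n-1$ nodes
along which to cut.
\end{enumerate}

\begin{proposition}
\label{zoll}
There is an isomorphism $\Phi:\Zs\to\Moz$ whose first component is $T$.
It maps $\Zs_{d+1}$ onto $\BGm\times\Ws_d$.
\end{proposition}

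\begin{proof}
Number the nodes from $x_1$ to $x_2$. The order of two nodes is locally
constant along $E_i\cap E_j$, so after shrinking $U$ the numbering is
correct in every fibre. Consider the word
$$
(\Oo(E_1),1)\cdots(\Oo(E_r),1)
$$
on $U$. The letters vanishing at a point are the local branches of the
boundary, in the order of the corresponding nodes. This description is
intrinsic, so the words glue to a morphism $\Zs\to\Ws$. Together with $T$
it defines $\Phi$.

If we trivialise $T$ and the $\Oo(E_i)$ on $U$, then $\Phi$ is given by
$$
U\to\A^r\to\BGm\times\As^r\to\BGm\times\Ws .
$$
The first arrow is smooth by (a), the second is the standard atlas, and
the third is \'etale. Hence $\Phi$ is smooth.

For each $r$, both stacks have exactly one $\C$-point with $r$ nodes,
respectively $r$ vanishing letters. Both automorphism groups are
$\Gm^{r+1}$. Let $(z_0,\dots,z_r)$ scale the components of the chain,
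each $z_i$ acting with weight $1$ on the tangent line at the end nearer
to $x_1$. By (b), $\Phi$ acts on automorphisms by
$$
(z_0,\dots,z_r)\mapsto(z_0,\ z_1/z_0,\ \dots,\ z_r/z_{r-1}),
$$
which is bijective. So $\Phi$ is representable and smooth, and each of
its fibres is a single point. It is therefore \'etale and bijective on
$\C$-points, hence an isomorphism.
\end{proof}

\section{The homology ring of $\Moz$}
\label{sec hom}

By Proposition \ref{zoll} and Corollary \ref{kunneth} we have
$A^*(\Zs)=R[t_0]$ with $t_0=c_1(T)$. By (c) the morphisms $\clutch_n$ are
finite. We put $x\odot y:=\clutch_{2*}(x\times y)$. Since clutching is
associative,
$$
y_1\odot\dots\odot y_n=\clutch_{n*}(y_1\times\dots\times y_n).
$$
The following theorem refers only to $\Zs$, $T$ and clutching, so it does
not depend on the choice of $\Phi$.

\begin{theorem}
\label{free}
The products
$$
t_0^{a_1}\odot\dots\odot t_0^{a_n}\qquad(n\geq1,\ a_i\geq0)
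$$
form a basis of $A^*(\Zs)=R[t_0]$. The same holds if $t_0$ is replaced by
any class in $A^1(\Zs)$ with the same restriction to $\Zs_1$, for
instance by $t_0+t_1$.
\end{theorem}

\begin{proof}
The preimage of $\Zs_n$ under $\clutch_n$ is $\Zs_1^n=\BGm^n$. By (c) it
maps to $\Zs_n$ by a closed immersion with complement $\Zs_{n-1}$. The
classes $t_0^{a_1}\times\dots\times t_0^{a_n}$ restrict to the monomials,
which generate $A^*(\BGm^n)$. So by Lemma \ref{generate} our products
generate $A^*(\Zs_d)$ for every $d$. As $A^k(\Zs)=A^k(\Zs_d)$ for $d>k$,
they generate $A^*(\Zs)$.

The product indexed by $(a_1,\dots,a_n)$ has codimension
$a_1+\dots+a_n+n-1$. This is the degree of the monomial
$$
t_0^{a_1}t_1^{a_2+1}\cdots t_{n-1}^{a_n+1},
$$
and these monomials form a basis of $R[t_0]$. In each degree we thus have
a free abelian group of finite rank $N$ generated by $N$ elements, which
must be a basis. The class $t_0$ entered the definition of the generators
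only through its degree and its restriction to $\Zs_1$, which proves the
last assertion.
\end{proof}

\section{The operad}
\label{sec operad}

It is convenient to index a cyclic operad without unit by finite sets $I$
with $|I|\geq2$, whose elements we call legs. It then consists of objects
$\Pc(I)$, functorial for bijections, and of gluing maps
$$
\Pc(I\sqcup\{i\})\times\Pc(J\sqcup\{j\})\to\Pc(I\sqcup J).
$$
These must be compatible with bijections and with the exchange of the
factors. The associativity axiom says that gluing $X$ and $X'$ to two
different legs of $Y$ gives the same result in either order. For stacks,
equalities mean canonical $2$-isomorphisms.

For $|I|=2$ let $\Mt(I)$ be the stack of zollstocks with ends labelled by
$I$. For $|I|\geq3$ an object of $\Mt(I)$, called a \emph{stable object},
is a stable $I$-pointed curve $C$ of genus zero with a \emph{tail} at
each $i\in I$. A tail is a zollstock $Z_i$ with an isomorphism from
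$T(Z_i)$ to the cotangent line of $C$ at $i$. Proposition \ref{zoll}
gives $\Mt(I)\cong\Mb_{0,I}\times\Ws^I$.

The gluing maps of \cite[\S9]{Kausz} now read as follows.
\begin{enumerate}
\item Two zollstocks are clutched together.
\item A zollstock is glued to the leg $i$ of a stable object by clutching
it to the second end of $Z_i$. This does not change $T(Z_i)$.
\item Two stable objects are glued by clutching the stable curves and
discarding the tails at the two legs used. This does not change the
cotangent lines at the other legs.
\end{enumerate}
The maps (1) and (2) are finite, being $\clutch_2$ and a base change of
it. The map (3) is finite on the open substack where both discarded tails
are irreducible. There it is the product of a clutching map of stable
curves with an identity. We define the gluing of two homology classes by
taking their external product, restricting it to this open substack in
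case (3), and pushing forward. Restricting to irreducible tails is the
projection $R\to\Ic_0$, so this is the composition used in \cite{Kausz}.

\begin{proposition}
The stacks $\Mt(I)$ form a cyclic operad, and so do the groups
$A_*(\Mt(I))$. For $|I|\geq3$ we have
$A^*(\Mt(I))\cong A^*(\Mb_{0,I})\otimes R^{\otimes I}$.
\end{proposition}

\begin{proof}
The last assertion is Corollary \ref{kunneth}. The rules (1)--(3) do not
involve an ordering of the legs or of the factors, so only associativity
needs proof. Glue $X$ and $X'$ to two legs of $Y$. There are three cases.

If $Y$ is stable, the two operations affect different tails, and on the
stable curves they commute. If $Y$ is a zollstock and at most one of
$X,X'$ is stable, the axiom is the associativity of clutching. If $Y$ is
a zollstock and both $X$ and $X'$ are stable, then $Y$ is discarded in
either order, and the result is $X$ glued to $X'$.

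In homology, base change shows that each iterated gluing is a restriction
followed by a push-forward. The restriction is to the locus of triples
$(X,Y,X')$ for which all discarded tails are irreducible. In the first
case this locus is the same for both orders. In the second case nothing
is discarded. In the third case the locus is empty for both orders,
because the tail to which $Y$ has been clutched has a node. So the axiom
for homology follows from the axiom for stacks.
\end{proof}

\begin{thebibliography}{ACFW}

\bibitem[ACFW]{ACFW}
D.~Abramovich, C.~Cadman, B.~Fantechi, J.~Wise:
\emph{Expanded degenerations and pairs.}
Comm. Algebra 41 (2013), 2346--2386.

\bibitem[ACG]{ACG}
E.~Arbarello, M.~Cornalba, P.~Griffiths:
\emph{Geometry of algebraic curves, Volume II.}
Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[BS1]{BS1}
Y.~Bae, J.~Schmitt:
\emph{Chow rings of stacks of prestable curves I}
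(with an appendix joint with J.~Skowera).
Forum Math. Sigma 10 (2022). arXiv:2012.09887.

\bibitem[BS2]{BS2}
Y.~Bae, J.~Schmitt:
\emph{Chow rings of stacks of prestable curves II.}
arXiv:2107.09192.

\bibitem[DM]{DM}
P.~Deligne, D.~Mumford:
\emph{The irreducibility of the space of curves of given genus.}
Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[Ka]{Kausz}
I.~Kausz:
\emph{A cyclic operad in the category of Artin stacks and gravitational
correlators.} arXiv:0802.3675.

\bibitem[Kr]{Kresch}
A.~Kresch:
\emph{Cycle groups for Artin stacks.}
Invent. Math. 138 (1999), 495--536.

\bibitem[MPS]{MPS}
S.~Molcho, R.~Pandharipande, J.~Schmitt:
\emph{The Hodge bundle, the universal $0$-section, and the log Chow ring
of the moduli space of curves.} arXiv:2101.08824.

\bibitem[Oe]{Oes}
J.~Oesinghaus:
\emph{Quasi-symmetric functions and the Chow ring of the stack of
expanded pairs.} arXiv:1806.10700.

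\end{thebibliography}

\end{document}
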